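# An Algebra of $G_2$ Instantons and Its Exact Characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Zotto, Oh and Zhou conjectured that the $G_2$ instanton partition function of a network of intersecting D6 branes is built from characters of an algebra. Their evidence concerns two single D6 branes, in a limit of the equivariant parameters that switches off the intersection. We prove a precise form of the conjecture in their quiver model. It holds for every intersection quiver, all numbers of D6 branes and every $\mathbb Z_k$ orbifold background, with no limit taken. We construct the algebra and show that each instanton sector is the character of a bimodule, which is irreducible at generic quantisation parameters. We also prove that there is no wall-crossing, derive an exact gluing rule, and compute its vertex for $k=1$ to all orders in the instanton number.

## 1 Introduction

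M-theory on the product of a local $G_2$ manifold and a $k$-centred Taub-NUT space can be viewed either as a 4d $\mathcal N=1$ theory or as a 7d gauge theory. From this correspondence, Del Zotto, Oh and Zhou [1] proposed that the 7d instanton partition function is a sum of characters. Their geometries are lifts of stacks of $N_i$ D6 branes whose intersections form a quiver $Q$. Each stack should contribute an M2-brane algebra $\mathcal A_i$ of twisted M-theory [3, 4], and the intersections should combine these into a larger algebra. The definition of that algebra and the rule for gluing along $Q$ were left open in [1, §4.1].

The existing evidence is for $k=N_i=1$. For two nodes and one arrow, the partition function was shown to factorise when both $\Omega$ backgrounds are unrefined [1, Proposition 8]. An algebraic interpretation was found after also sending the bifundamental parameter to zero [1, Appendix C.6]. Oh and Zhou [2] treated the oriented triangle, described an action of three affine Yangians on its equivariant cohomology, and made partial progress on gluing. Both papers sum over torus fixed points, which are nested collections of Young diagrams.

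Here we determine the vector space whose character is the index, and then quantise it. This removes the restrictions on the quiver, the ranks and the parameters.

**Theorem.** *Let $Q$ be any finite quiver, let $k\ge1$ and $N_i\geq 1$, and keep all equivariant parameters independent.*

*(a) The partition function $Z_Q$ does not depend on the Fayet–Iliopoulos (FI) parameters, and it receives no contribution from higher cohomology.*

*(b) There are an algebra $\mathcal A_Q$, independent of the instanton numbers $M$, and $(\mathcal A_Q,\bigotimes_i\mathcal A_i)$-bimodules $\mathcal H_M$ such that*
$$Z_Q=\sum_M x^M\operatorname{ch}\mathcal H_M .$$

*(c) At generic quantisation parameters the $\mathcal H_M$ are irreducible and pairwise non-isomorphic. Each is the unique irreducible quotient of a generalised Verma bimodule.*

*(d) Restriction to $\bigotimes_i\mathcal A_i$ gives an exact gluing rule. For $k=1$ its vertex is generated by one explicit sum over partitions, equation (4.6).*

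The theorem concerns the quiver model. Its identification with gauge theory on a $G_2$ manifold is the physical proposal of [1], which we do not prove. Our algebra acts on quantised functions and preserves instanton numbers, so its action differs from the Yangian action of [2].

Several tools come from earlier work. Part (a) rests on Teleman's quantisation theorem [5, 6], which was applied to quiver moduli in [7]. For one ADHM node without arrows, (a) is well known [16]. The algebra extends Costello's large-$M$ construction [3], using quantum Hamiltonian reduction and Verma modules as in [8, 9, 10]. Simplicity of the one-node algebras is taken from [10, 11]. The operators behind (4.6) come from the commutative shuffle algebra of [12, 13].

Section 2 defines the model, section 3 constructs the algebra, and section 4 gives the gluing rules. The longer proofs are in the appendices.

## 2 Moduli spaces from intersecting D6 branes

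### 2.1 The quiver model

Loops, oriented cycles and multiple arrows are allowed in $Q$. Each node $i$ carries a $\mathbb Z_k$-graded space $W_i$ of total dimension $N_i\ge1$. Given instanton numbers $M=(M_i)$, put $V_i=\bigoplus_{l\in\mathbb Z_k}V_{i,l}$ with $\dim V_{i,l}=M_i$. The fields are
$$X_i,Y_i:V_i\to V_i,\qquad I_i:W_i\to V_i,\qquad J_i:V_i\to W_i,\qquad S_a:V_i\to V_j\quad(a:i\to j).$$
The map $X_i$ raises the degree by one, $Y_i$ lowers it by one, and the others preserve it.

Let $R=\bigoplus R_i$ be the space of the $(X_i,I_i)$, so that $T^*R$ is the space of the $(X_i,Y_i,I_i,J_i)$. Let $E$ be the space of the $S_a$. The gauge group is $G=\prod G_i$ with $G_i=\prod_l GL(V_{i,l})$, and the F-terms are $\mu_i=[X_i,Y_i]+I_iJ_i$. An FI parameter is a character $\theta$ of $G$, and the moduli space is
$$\mathcal M_\theta(M)=\big(\mu^{-1}(0)\times E\big)/\!\!/_\theta\, G .\tag{2.1}$$

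For $k=1$ and suitable $\theta$, the quiver $1\to2$ gives the space $\mathcal M^{N,K}(M_1,M_2)$ of [1, Lemma 2], and the triangle gives the space of [2, Lemma 1]. As in those descriptions, the $S_a$ do not enter the F-terms. For $k>1$ we have taken the standard orbifold [17] of the same model on $\mathbb C^2/\mathbb Z_k$, without fractional D2 branes.

A torus $\mathbf T$ acts on (2.1). The coordinate functions have weights
$$X_i:\ q_{i1},\qquad Y_i:\ q_{i2},\qquad I_i:\ w_{i\alpha},\qquad J_i:\ q_i/w_{i\alpha},\qquad S_a:\ t_a,$$
where $q_i=q_{i1}q_{i2}$ and $\alpha$ labels a homogeneous basis of $W_i$. The parameters $r_1,r_2,s_1,s_2,t$ of [1] are inverses of ours, with $w=1$. The partition function is
$$Z_Q=\sum_M x^M\,\chi_{\mathbf T}\big(\mathcal M_\theta(M),\mathcal O\big),\qquad x^M=\prod_i x_i^{M_i}.\tag{2.2}$$
The F-terms form a regular sequence (Lemma 1), so $\mathcal O$ is also the virtual structure sheaf.

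### 2.2 Absence of wall-crossing

**Proposition 1.** *For every $\theta$,*
$$H^0(\mathcal M_\theta(M),\mathcal O)=\mathbb C[\mu^{-1}(0)\times E]^G,\qquad H^{p}(\mathcal M_\theta(M),\mathcal O)=0\quad(p>0).$$
*The same holds if $E$ is replaced by any finite-dimensional representation of $G$.*

The proof is in appendix A. In particular, $Z_Q$ has non-negative integer coefficients as a series in the equivariant parameters.

## 3 The algebra of $G_2$ instantons

### 3.1 Construction

Introduce a central variable $\hbar_i$ of weight $q_i$ at each node, and put $\Bbbk=\mathbb C[\hbar_i]$. Let $\mathcal D$ be the $\Bbbk$-algebra generated by the entries of $X_i,I_i,S_a$ and of
$$Y_i=\hbar_i\,\partial/\partial X_i,\qquad J_i=\hbar_i\,\partial/\partial I_i,\qquad T_a=\partial/\partial S_a .$$
Each matrix of derivatives is regarded as a map in the opposite direction. The separate $\hbar_i$, together with the absence of $\hbar$ from $T_a$, make all relations homogeneous under the whole torus $\mathbf T$. This is why no limit will be needed.

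Choose complex numbers $\zeta_{i,l}$, and let $\zeta_i$ act on $V_{i,l}$ by $\zeta_{i,l}$. The quantum F-terms are
$$F_i=\ :\![X_i,Y_i]+I_iJ_i+\hbar_i\Big(\sum_{a\text{ into }i}S_aT_a-\sum_{a\text{ out of }i}T_aS_a\Big)\!:\ +\ \hbar_i\zeta_i ,\tag{3.1}$$
where normal ordering puts derivatives on the right. For $\xi\in\mathfrak g_i$, let $\xi_R$ and $\xi_E$ be the vector fields by which $\xi$ acts on functions on $R$ and $E$. With $\zeta(\xi)=\operatorname{tr}\zeta_i\xi$, we have
$$-\operatorname{tr}\xi F_i=\hbar_i\big(\xi_R+\xi_E-\zeta(\xi)\big).\tag{3.2}$$
These elements commute with $\mathcal D^G$. If $\mathcal DF$ denotes the left ideal that they generate, then
$$A_Q(M)=\mathcal D^G/(\mathcal DF)^G$$
is an algebra.

Consider words in $X,Y,S,T$ and the projectors $e_{i,l}$ onto $V_{i,l}$. They define normally ordered invariants
$$:\!\operatorname{tr}(\text{word})\!:\,,\qquad :\!(J_j\cdot\text{word}\cdot I_i)^\beta_\alpha\!: ,\tag{3.3}$$
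which make sense for all $M$ at once.

**Definition.** The algebra $\mathcal A_Q$ is the $\Bbbk$-subalgebra of $\prod_M A_Q(M)$ generated by the elements (3.3).

The classical versions of (3.3) generate the ring of invariants [18]. By induction on the number of letters, $\mathcal A_Q\to A_Q(M)$ is therefore surjective for every $M$. The instanton numbers are the values of the central elements $\operatorname{tr}e_{i,l}$.

Write $A_i(M_i)$ and $\mathcal A_i$ for the algebras of the single node $i$ with no arrows. For $k=1$, $A_i(M_i)$ is the quantised ADHM algebra, and $\mathcal A_i$ is its large-$M$ limit in the sense of Costello [3]. We do not use a presentation of $\mathcal A_i$ as a deformed enveloping algebra.

### 3.2 The partition function as a character

Let $\mathcal D_i$ be the algebra generated by $\hbar_i$ and the entries of $X_i,Y_i,I_i,J_i$. Define
$$\mathcal L_i=\mathcal D_i\big/\mathcal D_i\{\hbar_i(\xi_R-\zeta(\xi)):\xi\in\mathfrak g_i\},\qquad \mathcal L=\bigotimes_i\mathcal L_i,$$
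and
$$\mathcal H_M=\big(\mathcal L\otimes\mathbb C[E]\big)^G .\tag{3.4}$$
Note that $\mathcal L^G=\bigotimes_iA_i(M_i)$. We denote this algebra by $A_\circ(M)$.

**Proposition 2.** *For every $\zeta$, $\mathcal H_M$ is an $(A_Q(M),A_\circ(M))$-bimodule, and hence an $(\mathcal A_Q,\bigotimes\mathcal A_i)$-bimodule. It is generated on the left by $1$, and the commutant of the left action is exactly the right action. It has a $\Bbbk$-basis of $\mathbf T$-weight vectors. The sum $\operatorname{ch}\mathcal H_M$ of their weights satisfies*
$$\operatorname{ch}\mathcal H_M=\chi_{\mathbf T}(\mathcal M_\theta(M),\mathcal O).$$

The operator $\mathsf e=\sum_a:\!\operatorname{tr}S_aT_a\!:$ counts bifundamental fields. It grades $A_Q(M)$ by integers and $\mathcal H_M$ by non-negative integers. The lowest piece is $\mathcal H^0_M=A_\circ(M)$. Only this piece survives as $t_a\to0$, which recovers the product of ADHM partition functions in [1, Appendix C.6].

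The subalgebra $A_Q(M)^{\le0}$ acts on $\mathcal H_M^0$, so we can form the generalised Verma bimodule
$$\Delta_M=A_Q(M)\otimes_{A_Q(M)^{\le0}}A_\circ(M).$$

Call $\zeta$ *generic* if, at every node,
$$\sum_l n_l\,\zeta_{i,l}\notin\mathbb Q\qquad\text{for all non-zero }(n_l)\in\mathbb Z_{\ge0}^k .\tag{3.5}$$
For $k=1$ this says that each $\zeta_i$ is irrational.

**Proposition 3.** *Let $\zeta$ be generic, and specialise the $\hbar_i$ to non-zero numbers. Then $\mathcal H_M$ is the unique irreducible quotient of the bimodule $\Delta_M$. Different $M$ give non-isomorphic bimodules.*

Both propositions are proved in appendix B. Some condition on $\zeta$ is necessary. A proper non-zero ideal $\mathfrak I\subset A_\circ(M)$ gives a proper sub-bimodule $\mathcal H_M\mathfrak I$, and such ideals occur at suitable rational parameters [10].

## 4 Gluing rules

### 4.1 General quivers

Let $\boldsymbol\lambda=(\lambda_{a,l})$ assign $k$ partitions to each arrow. Using Schur functors $\mathbb S^\lambda$, put
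$$U_i(\boldsymbol\lambda)=\bigotimes_l\Big(\bigotimes_{a\text{ out of }i}\mathbb S^{\lambda_{a,l}}V_{i,l}\otimes\bigotimes_{a\text{ into }i}\mathbb S^{\lambda_{a,l}}V^*_{i,l}\Big).$$
Define the vertex
$$\mathsf V_i(\boldsymbol\lambda)=\sum_{M_i}x_i^{M_i}\operatorname{ch}\big(\mathcal L_i\otimes U_i(\boldsymbol\lambda)\big)^{G_i}.$$
It is a character of $\mathcal A_i$. It depends only on the parameters of node $i$ and on the adjacent partitions.

**Proposition 4.** *For every $Q$, $k$ and $N_i$,*
$$Z_Q=\sum_{\boldsymbol\lambda}\ \prod_{a,l}t_a^{|\lambda_{a,l}|}\ \prod_i\mathsf V_i(\boldsymbol\lambda).\tag{4.1}$$

*Proof.* The Cauchy decomposition gives $\mathbb C[E]=\bigoplus_{\boldsymbol\lambda}\bigotimes_iU_i(\boldsymbol\lambda)$. Hence
$$\mathcal H_M=\bigoplus_{\boldsymbol\lambda}\bigotimes_i\big(\mathcal L_i\otimes U_i(\boldsymbol\lambda)\big)^{G_i}$$
as a right module. Take characters and apply Proposition 2. ∎

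For the rest of this section $k=1$. We use plethystic notation: $p_n$ raises every variable to the $n$-th power, $\mathrm{PE}[f]=\exp\sum_np_n[f]/n$, and a bar inverts the variables. At one node put
$$q=q_1q_2,\qquad\mathsf m=(1-q_1)(1-q_2),\qquad w=\sum_\alpha w_\alpha .$$
Let $z=z_1+\dots+z_M$ be the alphabet of eigenvalues of $g\in U(M)$, and define
$$\langle f\rangle_M=\int_{U(M)}dg\ \mathrm{PE}[(1-\mathsf m)z\bar z]\,f .$$
Since $\mu^{-1}(0)$ is a complete intersection, the Molien–Weyl formula gives
$$\operatorname{ch}\big(\mathbb C[\mu^{-1}(0)]\otimes U\big)^{GL_M}=\big\langle\mathrm{PE}[w\bar z+q\bar wz]\operatorname{ch}U\big\rangle_M .\tag{4.2}$$
The integral converges for $|q_1|,|q_2|<1$ and $|q|<|w_\alpha|<1$. By (B.1) it also computes the coefficients of the vertex.

### 4.2 Two stacks of D6 branes

Let $\mathcal M^N(M)$ be the smooth ADHM moduli space and $\mathcal V$ its tautological bundle. Put
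$$\mathcal Z^\lambda_N(q_1,q_2,w;x)=\sum_Mx^M\chi\big(\mathcal M^N(M),\mathbb S^\lambda\mathcal V\big).$$
Primes will denote the parameters of the second node.

**Proposition 5.** *For the quiver $1\to2$, all $N,K\geq1$ and all equivariant parameters,*
$$Z_{N,K}=\sum_\lambda(tq')^{|\lambda|}\,\mathcal Z_N^\lambda(q_1,q_2,w;x)\,\mathcal Z_K^\lambda(q_1',q_2',\bar w';x').\tag{4.3}$$
*For $B$ parallel arrows,*
$$Z=\sum_{\lambda,\rho,\sigma}g_{\lambda\rho\sigma}\,s_\sigma(q't_1,\dots,q't_B)\,\mathcal Z_N^\lambda(q_1,q_2,w;x)\,\mathcal Z_K^\rho(q_1',q_2',\bar w';x'),$$
*where $g_{\lambda\rho\sigma}$ are the Kronecker coefficients.*

*Proof.* The arrows contribute
$$\mathrm{PE}\Big[\sum_at_a\,z\bar z'\Big]=\sum_{\lambda,\rho,\sigma} g_{\lambda\rho\sigma}\,s_\sigma(t_1,\dots,t_B)\,s_\lambda(z)\,s_\rho(\bar z').$$
By Lemma 3, inserting $s_\lambda(z)$ at the first node gives $\mathcal Z^\lambda_N$.

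At the second node, the substitution $g\mapsto g^{-1}$ in (4.2) turns $s_\rho(\bar z')$ into $s_\rho(z')$ and replaces $w'$ by $q'\bar w'$. The result is $\mathcal Z_K^\rho$ evaluated at $q'\bar w'$. By (4.2), this function is homogeneous of degree $|\rho|$ in its framing parameters, which produces the factor $q'^{|\rho|}$.

For $B=1$ only one-row $\sigma$ contribute, and then $g_{\lambda\rho\sigma}=\delta_{\lambda\rho}$. ∎

When $N=K=1$ and $q=q'=1$, inverting $q_1,q_2$ merely exchanges them. So (4.3) reduces to the factorisation of [1, Proposition 8].

**Example.** Take $N=K=M_1=M_2=1$ and $w=w'=1$. Only one-row partitions contribute, and (4.3) gives $1/\big(\mathsf m\,\mathsf m'(1-tq')\big)$. After inverting the parameters, this is the fixed-point result of [1, Appendix C.5].

### 4.3 The vertex in closed form

For two alphabets $\mathbf u,\mathbf v$, set
$$\mathsf C(x;\mathbf u,\mathbf v)=\sum_{M\ge0}x^M\big\langle\mathrm{PE}[\mathbf u\bar z+\mathbf vz]\big\rangle_M .\tag{4.4}$$
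Let $s_\lambda^\perp$ be the operator obtained from $s_\lambda$ by $p_n\mapsto n\,\partial/\partial p_n$. Since $s_\lambda^\perp(\mathbf v)\,\mathrm{PE}[\mathbf vz]=s_\lambda(z)\,\mathrm{PE}[\mathbf vz]$, equation (4.2) gives
$$\mathsf V_i(\boldsymbol\lambda)=\prod_{a\text{ into }i}s^\perp_{\lambda_a}(\mathbf u)\prod_{a\text{ out of }i}s^\perp_{\lambda_a}(\mathbf v)\ \mathsf C(x_i;\mathbf u,\mathbf v)\Big|_{\mathbf u=w_i,\ \mathbf v=q_i\bar w_i}.\tag{4.5}$$
The substitution is made degree by degree in $\mathbf u,\mathbf v$, and it converges as a power series in $q_{i1},q_{i2}$. Thus one function generates the vertices of all ranks and valencies.

Let $\tilde H_\lambda$ be the modified Macdonald polynomials with parameters $q_1,q_2$, and put
$$\mathsf n_\lambda=\prod_{\square\in\lambda}\big(q_1^{\mathrm{arm}+1}-q_2^{\mathrm{leg}}\big)\big(q_1^{\mathrm{arm}}-q_2^{\mathrm{leg}+1}\big).$$
Identify $\lambda$ with $\{(r,s)\in\mathbb Z_{\ge0}^2:r<\lambda_{s+1}\}$. Let $\partial\lambda$ consist of the first box outside $\lambda$ on each diagonal $r-s=\text{const}$ of the quadrant.

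**Proposition 6.** *As a formal series in $x,\mathbf u,\mathbf v$,*
$$\mathsf C(x;\mathbf u,\mathbf v)=\mathrm{PE}\Big[\frac{\mathbf{uv}}{\mathsf m}\Big]\sum_\lambda\frac{\tilde H_\lambda[-\mathbf u]\,\tilde H_\lambda[-\mathbf v]}{\mathsf n_\lambda}\prod_{(r,s)\in\partial\lambda}\frac1{1-xq_1^rq_2^s}.\tag{4.6}$$

The proof is in appendix C. The case $\mathbf u=\mathbf v=0$ is a known identity for the derived commuting scheme [21], and related matrix integrals are studied in [22]. Equations (4.1), (4.5) and (4.6) determine $Z_Q$ for every quiver, including the triangle of [2] and the dimer quivers of [1, §3].

### 4.4 Large instanton numbers

Give $q_{i1},q_{i2},w_{i\alpha},t_a$ degree one, and put $C_{ij}=\delta_{ij}\mathsf m_i-\sum_{a:i\to j}t_a$. The following Gaussian evaluation uses the method of [20].

**Proposition 7.** *In degrees at most $\min_iM_i$, the character of $\mathcal H_M$ agrees with*
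$$\prod_{n\ge1}\frac1{\det p_n[C]}\ \mathrm{PE}\Big[\sum_{i,j}w_i\,(C^{-1})_{ij}\,q_j\bar w_j\Big].$$

*Proof.* The character is the Haar integral of
$$\mathrm{PE}\Big[\sum_{i,j}(\delta_{ij}-C_{ij})z_i\bar z_j+\sum_i(w_i\bar z_i+q_i\bar w_iz_i)\Big].$$
A term of degree $d$ has degree at most $d$ in each $z_i$ and each $\bar z_i$. By orthogonality of Schur functions, the moments of the $p_n[z_i]$ in degrees at most $M_i$ are those of independent complex Gaussians of variance $n$. Performing the Gaussian integral for each $n$ gives the formula. ∎

For two nodes this is the product of the two one-node characters and the factor $\mathrm{PE}[\sum_at_a\,wq'\bar w'/(\mathsf m\mathsf m')]$. The extra factor measures the departure from a tensor product that was anticipated in [1].

## A Geometry of the moduli spaces

### A.1 The F-term equations

We work at one node with $M\geq1$ and omit its index. Let $\delta$ be the product of the determinant and the discriminant of $X^k|_{V_0}$. The complete intersection property below is known [19]. We include the dimension count, adapted from [8], because we also need the assertion about $\delta$.

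**Lemma 1.** *The entries of $\mu$ form a regular sequence, and $\delta$ is not a zero divisor in $\mathbb C[\mu^{-1}(0)]$.*

*Proof.* Map $\mu^{-1}(0)$ to $\mathbb C^M$ by the characteristic polynomial of $X^k|_{V_0}$. We claim that every fibre has dimension at most $kM^2+(2N-1)M$.

A representation $X$ of the cyclic quiver is a direct sum of nilpotent strings and invertible Jordan blocks. So a fibre involves only finitely many orbits of $X$. Fix one such orbit $O$ and a point $X\in O$, with stabiliser $G_X$.

The map $Y\mapsto[X,Y]$ is the transpose of $\xi\mapsto[\xi,X]$. Therefore $[X,Y]=-IJ$ is solvable only if $J$ is conormal to the $G_X$-orbit of $I$. When it is solvable, the solutions $Y$ form an affine space of dimension $kM^2-\dim O$.

Choose a homogeneous basis vector $e\in W_l$. The group $G_X$ has finitely many orbits on $V_l$. Indeed, the degree $l$ part of each indecomposable summand is a cyclic $\mathbb C[X^k]$-module with one eigenvalue. Invertible polynomials in $X^k$, chosen separately on each summand, already have finitely many orbits.

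The maps $I$ for which $I(e)$ lies in a given orbit $O'$ form a set of dimension $\dim O'+(N-1)M$. For each of them, the allowed $J$ form a space of dimension at most $NM-\dim O'$. Adding the contributions of $X,Y,I,J$ proves the claim.

It follows that $\dim\mu^{-1}(0)\le kM^2+2NM=\dim T^*R-\dim G$. So $\mu^{-1}(0)$ is a complete intersection, and it is Cohen–Macaulay of pure dimension $kM^2+2NM$. By the claim, the locus $\delta=0$ has smaller dimension. Hence $\delta$ is not a zero divisor. ∎

### A.2 Cohomology of the structure sheaf

For a cocharacter $\nu$ of $G$ and a representation $L$, let $|L|_\nu$ be the sum of the positive $\nu$-weights of $L$, counted with multiplicity. We use the following special case of the quantisation theorem [5], [6, Theorem 3.29].

> Let a reductive group $G$ act linearly on $\mathbb M$, and let $U$ be a finite-dimensional representation. Suppose that, for every non-trivial $\nu$, all $\nu$-weights of $U$ have absolute value less than $|\mathbb M|_\nu-|\mathfrak g|_\nu$. Then, for every character $\theta$, the restriction map $H^\bullet(\mathbb M,U\otimes\mathcal O)^G\to H^\bullet(\mathbb M^{\theta\text{-ss}},U\otimes\mathcal O)^G$ is an isomorphism.

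**Lemma 2.** *For every non-trivial $\nu$, $|T^*R|_\nu>2|\mathfrak g|_\nu$.*

*Proof.* Both sides are additive over the nodes, so consider one node on which $\nu$ is non-trivial. Let $\nu^l_b$ be the weights on $V_l$, and put $n_l(s)=\#\{b:\nu_b^l>s\}$. Then
$$\sum_{b,c}|\nu^l_b-\nu^{l'}_c|=\int_{\mathbb R}\big(Mn_l+Mn_{l'}-2n_ln_{l'}\big)\,ds .$$
Using $l'=l+1$ for $X$ and $l'=l$ for $\mathfrak g$, we obtain
$$|T^*R|_\nu-2|\mathfrak g|_\nu=\sum_l\int_{\mathbb R}(n_l-n_{l+1})^2\,ds+\sum_l\dim W_l\sum_b|\nu_b^l| .$$
If the first sum vanishes, all the $V_l$ have the same weights. These weights are not all zero and $N\ge1$, so the second sum is positive. ∎

*Proof of Proposition 1.* Put $\mathbb M=T^*R\oplus E$ and $\mathcal Y=\mu^{-1}(0)\times E$. By Lemma 1, $\mathcal O_{\mathcal Y}$ has a Koszul resolution with terms $\Lambda^j\mathfrak g\otimes\mathcal O_{\mathbb M}$.

The $\nu$-weights of $\Lambda^j\mathfrak g$ have absolute value at most $|\mathfrak g|_\nu$. By Lemma 2,
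$$|\mathfrak g|_\nu<|T^*R|_\nu-|\mathfrak g|_\nu\le|\mathbb M|_\nu-|\mathfrak g|_\nu .$$
The quantisation theorem therefore applies to every term of the resolution, and
$$H^\bullet(\mathcal Y,\mathcal O)^G\cong H^\bullet(\mathcal Y^{\theta\text{-ss}},\mathcal O)^G=H^\bullet(\mathcal M_\theta(M),\mathcal O).$$
The scheme $\mathcal Y$ is affine, which proves both assertions. The isomorphism is a restriction map, so it is equivariant for $\mathbf T$ and for all linear automorphisms of $E$ that commute with $G$. ∎

**Lemma 3.** *For $k=1$ and every symmetric polynomial $f$,*
$$\big\langle\mathrm{PE}[w\bar z+q\bar wz]\,f(z)\big\rangle_M=\chi\big(\mathcal M^N(M),f(\mathcal V)\big).$$

*Proof.* Apply Proposition 1 to one node with $E=\operatorname{Hom}(V,\mathbb C^M)$. Choose $\theta$ so that semistability means that the image of $I$ generates $V$ under $X,Y$. By King's criterion [23], additional maps from $V$ to the framing do not affect this condition.

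Thus $\mathcal M_\theta$ is the total space of the bundle $\operatorname{Hom}(\mathcal V,\mathbb C^M)$ over $\mathcal M^N(M)$. Taking $GL(\mathbb C^M)$-isotypic components in Proposition 1 and using (4.2) proves the formula for $f=s_\lambda$. The general case follows by linearity. ∎

## B Structure of the bimodules

### B.1 Proof of Proposition 2

*Actions.* The algebra $\mathcal D$ acts on $\mathcal L\otimes\mathbb C[E]$ from the left. By the definition of $\mathcal L$, left multiplication by $\hbar_i(\xi_R-\zeta(\xi))$ equals the commutator with this element. That is,
$$\hbar_i(\xi_R-\zeta(\xi))\,v=\hbar_i\,\xi\cdot v,\qquad v\in\mathcal L,$$
where $\xi\cdot v$ is the derivative of the $G$-action. By (3.2), the $F_i$ annihilate the invariants of $\mathcal L\otimes\mathbb C[E]$. So $A_Q(M)$ acts on $\mathcal H_M$.

Right multiplication by $\mathcal D_i^{G_i}$ preserves the left ideal that defines $\mathcal L_i$. It gives a commuting right action of $A_i(M_i)$.

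*Cyclicity and commutant.* The map $\mathcal D\to\mathcal L\otimes\mathbb C[E]$, $d\mapsto d\cdot1$, is surjective and equivariant. Taking invariants gives $\mathcal H_M=A_Q(M)\cdot1$.

An endomorphism of this left module commutes with $\mathsf e$, so it sends $1$ to an element $c\in\mathcal H_M^0=A_\circ(M)$. By cyclicity it is right multiplication by $c$.

*Character.* The module $\mathcal L_i$ is the zeroth homology of the Chevalley–Eilenberg complex $\mathcal D_i\otimes\Lambda^\bullet\mathfrak g_i$, with the Lie bracket rescaled by $\hbar_i$. Modulo $\hbar_i$ this is the Koszul complex of $\mu_i$, which has no higher homology by Lemma 1. The long exact sequence for multiplication by $\hbar_i$ shows that $\hbar_i$ acts injectively on $\mathcal L_i$, with cokernel $\mathbb C[\mu_i^{-1}(0)]$.

The module $\mathcal L_i$ is non-negatively graded, with $\hbar_i$ of positive degree. An equivariant splitting of the quotient map therefore gives
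$$\mathcal L_i\cong\mathbb C[\hbar_i]\otimes\mathbb C[\mu_i^{-1}(0)]\tag{B.1}$$
as $G_i\times\mathbf T$-equivariant $\mathbb C[\hbar_i]$-modules. Hence $\mathcal H_M\cong\Bbbk\otimes\mathbb C[\mu^{-1}(0)\times E]^G$, and Proposition 1 identifies the character. ∎

### B.2 Invariants in submodules

From now on set $\hbar_i=1$, keeping the same notation. Other non-zero values are equivalent to this one by rescaling. Then $\bigotimes\mathcal D_i$ is the algebra $D(R)$ of differential operators on $R$.

**Lemma 4.** *Suppose that $\bar\zeta_i=\sum_l\zeta_{i,l}\notin\mathbb Z$ for all $i$. Then every non-zero $G$-stable $D(R)$-submodule $\mathcal K\subset\mathcal L$ contains a non-zero invariant.*

*Proof.* Let $\delta$ be the product over the nodes of the functions in Lemma 1. By (B.1), the order filtration of $\mathcal L$ has associated graded $\mathbb C[\mu^{-1}(0)]$. So $\delta$ acts injectively on $\mathcal L$, and $\mathcal K^\circ=\mathcal K[\delta^{-1}]$ is non-zero.

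Where $\delta\neq0$, we can gauge-fix $k-1$ components of each $X_i$ to the identity, and the last to an invertible diagonal matrix with distinct entries. Let $\mathfrak h^\circ$ be the space of such $X$, and put $\Sigma=\mathfrak h^\circ\times\{(I_i)\}$. Then
$$\{\delta\ne0\}=G\times^H\Sigma,\qquad H=H^\circ\rtimes\mathfrak S=\prod_i(\mathbb C^\times)^{M_i}\rtimes\mathfrak S_{M_i},$$
where $H$ acts in the same way on all the $V_{i,l}$ at a given node.

Restriction to $\Sigma$ is an equivalence between $G$-equivariant and $H$-equivariant quasi-coherent sheaves, and it preserves invariant sections. Thus $\mathcal K'=\mathcal K^\circ/\mathcal I_\Sigma\mathcal K^\circ$ is non-zero, and $(\mathcal K^\circ)^G=\mathcal K'^H$. The ideal $\mathcal I_\Sigma$ is generated by functions of $X$ alone, so the entries of $I$ and $\partial/\partial I$ still act on $\mathcal K'$.

Let $\xi$ generate the $b$-th factor $\mathbb C^\times$ at node $i$. It fixes $\mathfrak h^\circ$ pointwise, so the $X$-part of $\xi_R$ has coefficients in $\mathcal I_\Sigma$. On $\mathcal K^\circ$ we have $\xi_Rv=\xi\cdot v+\zeta(\xi)v$. Therefore a vector $v\in\mathcal K'$ of $\xi$-weight $n\in\mathbb Z$ satisfies
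$$\sum_\alpha I^b_\alpha\frac{\partial}{\partial I^b_\alpha}\,v=-(n+\bar\zeta_i)v,\qquad\sum_\alpha\frac{\partial}{\partial I^b_\alpha}I^b_\alpha\,v=(N_i-n-\bar\zeta_i)v .$$
Neither coefficient vanishes. So if $v\neq0$, some $\partial/\partial I^b_\alpha$ and some $I^b_\alpha$ act non-trivially on $v$. These operators shift this weight by one in opposite directions and leave the other weights unchanged. Repeating such steps gives $\mathcal K'^{H^\circ}\neq0$.

Now $\mathcal K'^{H^\circ}$ is an $\mathfrak S$-equivariant quasi-coherent sheaf on the affine variety $\mathfrak h^\circ$, on which $\mathfrak S$ acts freely. Galois descent gives $\mathcal K'^H\ne0$. Hence $\mathcal K^\circ$ has a non-zero invariant. Multiplying it by a power of $\delta$ gives a non-zero invariant in $\mathcal K$. ∎

### B.3 Proof of Proposition 3

*Simplicity of $A_\circ(M)$.* We use the following result [11, Theorem 0.3].

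> Let $\alpha$ be a positive root of a quiver for which the moment map is flat. Suppose that $\lambda\cdot\alpha=0$ and that $\lambda\cdot\beta\notin\mathbb Q$ for every positive root $\beta<\alpha$. Then the quantum Hamiltonian reduction with parameter $\lambda$ is simple.

For $M_i\ge1$, apply this to the cyclic quiver with one extra vertex, joined to vertex $l$ by $\dim W_{i,l}$ arrows, and to $\alpha=(1;M_i,\dots,M_i)$. This vector is a root. It lies in the fundamental region if $N_iM_i\geq2$, and otherwise it is a reflection of $(0;1,\dots,1)$. Flatness follows from Lemma 1.

For $0<\beta<\alpha$, the number $\lambda\cdot\beta$ is, up to sign, one of the numbers in (3.5). So each $A_i(M_i)$ is simple. For $k=1$ this also follows from [10, Theorem 1.3].

The centre of $A_i(M_i)$ is a field of countable dimension over $\mathbb C$, so it equals $\mathbb C$. A tensor product of central simple algebras is simple. Hence $A_\circ(M)$ is simple.

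*Irreducibility.* Let $P\subset\mathcal H_M$ be a non-zero sub-bimodule. The subspace $\mathcal DP\subset\mathcal L\otimes\mathbb C[E]$ is stable under $G$ and under the right action. Averaging over $G$ gives $(\mathcal DP)^G=\mathcal D^GP=P$.

By applying the derivatives $T_a$ to a non-zero element of $P$, we reach a non-zero element of $\mathcal L\otimes1$. So
$$\mathcal K=\{v\in\mathcal L:v\otimes1\in\mathcal DP\}$$
is non-zero. It is stable under $G$, under $D(R)$, and under the right action of $A_\circ(M)$.

By Lemma 4, $\mathcal K^G$ is a non-zero two-sided ideal of $A_\circ(M)$, so it contains $1$. Therefore $1\in P$, and $P=\mathcal H_M$ by cyclicity.

*The Verma bimodule.* By cyclicity, the natural map $\Delta_M\to\mathcal H_M$ is surjective, and $A_Q(M)^{\le0}$ acts on $A_\circ(M)$ by all left multiplications. The degree zero part of $\Delta_M$ is $A_\circ(M)$, and it generates $\Delta_M$.

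Every sub-bimodule of $\Delta_M$ is graded by $\mathsf e$. A proper one meets degree zero in a proper two-sided ideal, which must vanish. The sum of all proper sub-bimodules is therefore proper, so the irreducible quotient is unique.

Finally, the central elements $\operatorname{tr}e_{i,l}$ distinguish different $M$. ∎

## C Computation of the vertex

Put $B_\lambda=\sum_{(r,s)\in\lambda}q_1^rq_2^s$ and $D_\lambda=\mathsf mB_\lambda-1$. We use four standard identities from [14]:
$$[z^0]\ \mathrm{PE}[-\mathbf u/z]\,\tilde H_\lambda[\mathbf u+\mathsf mz]=-D_\lambda\,\tilde H_\lambda[\mathbf u],\tag{C.1}$$
$$\sum_\lambda\frac{\tilde H_\lambda[\mathbf u]\,\tilde H_\lambda[\mathbf v]}{\mathsf n_\lambda}=\mathrm{PE}[-\mathbf{uv}/\mathsf m],\tag{C.2}$$
$$\tilde H_\lambda[1-y]=\prod_{(r,s)\in\lambda}(1-yq_1^rq_2^s),\tag{C.3}$$
$$\tilde H_\lambda[D_\rho]\,\tilde H_\rho[-1]=\tilde H_\rho[D_\lambda]\,\tilde H_\lambda[-1].\tag{C.4}$$
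In (C.1), $z$ is a single variable. Identity (C.4) is the leading term of Macdonald–Koornwinder duality.

Take $q_1,q_2$ generic in the unit disc. Define degree-preserving operators on symmetric functions by
$$(\mathsf D_Mf)[\mathbf u]=\big\langle\mathrm{PE}[-\mathbf u\bar z]\,f[\mathbf u+\mathsf mz]\big\rangle_M .$$
Such operators belong to the commuting family studied in [12, 13]. We derive their spectrum directly, in the normalisation that we need.

**Lemma 5.** *We have*
$$\sum_Mx^M\,\mathsf D_M\tilde H_\lambda=\tilde H_\lambda\prod_{(r,s)\in\partial\lambda}\frac1{1-xq_1^rq_2^s}.$$

*Proof.* We first show that $\mathsf D_M$ commutes with $\mathsf D_1$. Put
$$\omega(y)=\mathrm{PE}[-\mathsf my]=\frac{(1-y)(1-qy)}{(1-q_1y)(1-q_2y)}.$$
By Weyl's integration formula, $\langle\,\cdot\,\rangle_M$ is a constant times the torus integral with weight $\prod_{b\ne c}\omega(z_b/z_c)$.

Up to a common constant, both $\mathsf D_1\mathsf D_Mf$ and $\mathsf D_M\mathsf D_1f$ are therefore integrals over $|z_0|=\dots=|z_M|=1$. With $z=z_0+\dots+z_M$, their integrands are the symmetric function
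$$\prod_{0\le b\neq c\le M}\omega(z_b/z_c)\ \mathrm{PE}[-\mathbf u\bar z]\,f[\mathbf u+\mathsf mz]$$
multiplied by $\prod_{b\geq1}\omega(z_b/z_0)^{-1}$ and by $\prod_{b\ge1}\omega(z_0/z_b)^{-1}$ respectively. Both integrands are regular on the torus. After symmetrising, it is enough to prove
$$\sum_c\prod_{b\ne c}\omega(z_b/z_c)^{-1}=\sum_c\prod_{b\ne c}\omega(z_c/z_b)^{-1}.\tag{C.5}$$

Apply the residue theorem to $\prod_{b=0}^M\omega(y/z_b)^{-1}\,dy/y$. The residues at $0$ and $\infty$ cancel. The poles $y=z_c$ contribute $-\mathsf m/(1-q)$ times the right side of (C.5). Since $\omega(y/q)=\omega(1/y)$, the poles $y=z_c/q$ contribute $\mathsf m/(1-q)$ times the left side. This proves (C.5).

By (C.1), $\mathsf D_1$ acts on the $\tilde H_\lambda$ with the distinct eigenvalues $-(1-q)D_\lambda/\mathsf m$. Hence $\mathsf D_M\tilde H_\lambda=d_M(\lambda)\tilde H_\lambda$ for some scalars $d_M(\lambda)$.

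To find these scalars, evaluate at $\mathbf u=-w$ for a single variable $w$:
$$d_M(\lambda)\,\tilde H_\lambda[-w]=\Big\langle\mathrm{PE}[w\bar z+qz/w]\ \prod_b(1-qz_b/w)\ \tilde H_\lambda[\mathsf mz-w]\Big\rangle_M .$$
By Lemma 3 with $N=1$, the right side is an Euler characteristic on $\mathrm{Hilb}^M(\mathbb C^2)$. We compute it by localisation [15]. The fixed points are the partitions $\rho$ of $M$. At $\rho$ the bundle $\mathcal V$ has character $wB_\rho$, and the localisation factor is
$$\prod_{\square\in\rho}\frac1{(1-q_1^{\mathrm{arm}+1}q_2^{-\mathrm{leg}})(1-q_1^{-\mathrm{arm}}q_2^{\mathrm{leg}+1})}=\frac{\tilde H_\rho[-1]}{\mathsf n_\rho}.$$
Here $\tilde H_\rho[-1]$ is read off from the top coefficient of (C.3). Using (C.3) and then (C.4), we get
$$d_M(\lambda)=\sum_{|\rho|=M}\frac{\tilde H_\rho[1-q]\,\tilde H_\lambda[D_\rho]\,\tilde H_\rho[-1]}{\mathsf n_\rho\,\tilde H_\lambda[-1]}=\sum_{|\rho|=M}\frac{\tilde H_\rho[1-q]\,\tilde H_\rho[D_\lambda]}{\mathsf n_\rho}.$$
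The Cauchy identity (C.2) now gives
$$\sum_Mx^Md_M(\lambda)=\mathrm{PE}\big[x(1-q)(1/\mathsf m-B_\lambda)\big].$$
The series $1/\mathsf m-B_\lambda$ is the sum of $q_1^rq_2^s$ over the boxes outside $\lambda$. Multiplication by $1-q$ telescopes along each diagonal and leaves the sum over $\partial\lambda$. ∎

*Proof of Proposition 6.* By the definition of $\mathsf D_M$, acting in the alphabet $\mathbf u$,
$$\mathsf D_M\,\mathrm{PE}[-\mathbf{uv}/\mathsf m]=\mathrm{PE}[-\mathbf{uv}/\mathsf m]\,\big\langle\mathrm{PE}[-\mathbf u\bar z-\mathbf vz]\big\rangle_M .$$
Multiply by $x^M$ and sum over $M$. Expand the left side by (C.2) and apply Lemma 5. Replacing $(\mathbf u,\mathbf v)$ by $(-\mathbf u,-\mathbf v)$ gives (4.6). ∎
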